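\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Hil}{{\mathcal H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Gordon's Theorem for Long-Range Operators]{The Sharp Decay Exponent in Gordon's Theorem for Long-Range Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gordon's theorem says that a one-dimensional Schr\"odinger operator has no eigenvalues if its potential is sufficiently close to periodic on a sequence of scales. You, Zhang, and Zhou extended it to hopping of finite range and showed that it can fail for hopping of infinite range. We locate the transition between these behaviors. For hopping bounded by a multiple of $(|n|!)^{-s}$, the theorem holds for all Gordon potentials if $s>2$. For every $s<2$ it can fail, even with an almost Mathieu potential. The positive result comes from a Gordon lemma that needs no transfer matrices, combined with a minimum modulus theorem of Heins. The counterexamples come from an infinite system of Bethe equations. We also prove Gordon's theorem for planar waveguides, and an almost sure version for exponentially decaying hopping.
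\end{abstract}

\maketitle

\section{Introduction}

This paper concerns eigenvalues of operators $H=T+V$ on $\ell^2(\Z)$, where $V:\Z\to\R$ is a bounded potential and
\begin{equation}\label{eq:T}
(Tu)(n)=\sum_{m\in\Z}a_m u(n-m).
\end{equation}
Throughout, the \emph{hopping sequence} $a$ is summable, obeys $a_{-m}=\overline{a_m}$, and has $a_m\ne0$ for some $m\neq0$. The \emph{symbol} of $T$ is $t(z)=\sum_m a_mz^m$. Such operators describe lattices with long-range hopping. They also arise as Aubry duals of quasi-periodic Schr\"odinger operators, in which case $t$ is the sampling function of the original potential.

When $T$ is the Laplacian, the basic tool for excluding eigenvalues is due to Gordon \cite{Gordon}. If $V$ nearly repeats itself, then so does the transfer matrix, and the Cayley--Hamilton theorem prevents solutions from decaying. This is how Avron and Simon \cite{AS} obtained singular continuous spectrum for Liouville frequencies. A proof based on Wronskians was given by Liu \cite{Liu}, and Gordon and Nemirovski \cite{GN} treated the Laplacian on $\Z^d$ under a stronger approximation hypothesis.

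You, Zhang, and Zhou \cite{YZZ} carried Gordon's argument over to quasi-periodic operators of finite range. They also found that, for every irrational frequency, some operators of infinite range do have eigenvalues. This leaves the problem of deciding how fast the hopping must decay for Gordon's theorem to survive. The usual proof gives no guidance, since an equation of infinite order has no transfer matrix. Finite-dimensional reductions of long-range equations have been developed for other purposes in \cite{GJY,LWYZ}, and \cite{WXZ} excludes eigenvalues for small analytic potentials with Diophantine frequencies. However, we know of no earlier hopping of infinite range for which Gordon's theorem was proved for potentials of arbitrary size.

\subsection{Long-Range Operators}

We call a bounded $V$ a \emph{Gordon potential} if there are integers $q_k\to\infty$ such that
\begin{equation}\label{eq:gordon}
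\lim_{k\to\infty}C^{q_k}\sup_{|n|\le Cq_k}|V(n+q_k)-V(n)|=0
\end{equation}
for every $C\ge1$. The classical definition looks at only three blocks of length $q_k$. We use more, as is natural for equations of higher order; for quasi-periodic potentials with H\"older sampling functions this imposes no further restriction on the frequency.

\begin{theorem}\label{t:main}
Suppose that
\begin{equation}\label{eq:decay}
\lim_{n\to\infty}n^2|a_n|^{1/n}=0.
\end{equation}
Then $T+V$ has purely continuous spectrum for every Gordon potential $V$. More precisely, for each $K>0$ there is $C=C(T,K)\geq 1$ such that $T+V$ has no eigenvalues whenever $\|V\|_\infty\le K$ and \eqref{eq:gordon} holds for this one value of $C$.
\end{theorem}

Condition \eqref{eq:decay} holds if $a_n=O((|n|!)^{-s})$ for some $s>2$. Our second theorem shows that the exponent $2$ is optimal. Write $\|x\|$ for the distance from $x\in\R$ to $\Z$.

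\begin{theorem}\label{t:sharp}
Let $\alpha$ be irrational and $0<s<2(1-\|\alpha\|)$. There is a real, even hopping sequence with $a_n=O((|n|!)^{-s})$ such that $0$ is an eigenvalue of
\[
T+2\cos(2\pi n\alpha).
\]
\end{theorem}

As usual, put
\[
\beta(\alpha)=\limsup_{q\to\infty}\frac{-\log\|q\alpha\|}{q}.
\]
If $\beta(\alpha)=\infty$, then the potential in Theorem~\ref{t:sharp} is a Gordon potential. Such $\alpha$ are dense, so Gordon's theorem fails in the class $a_n=O((|n|!)^{-s})$ for each $s<2$. No faster rate of approximation can rescue it, because Theorem~\ref{t:sharp} allows every irrational $\alpha$. We do not decide what happens when the upper limit in \eqref{eq:decay} is positive and finite.

\subsection{Quasi-Periodic Potentials}

Let $\T=\R/\Z$. Theorem~\ref{t:main} has the following consequences for $V_\theta(n)=v(\theta+n\alpha)$, where $v:\T\to\R$ and $\alpha$ is irrational.

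\begin{corollary}\label{c:qp}
Assume \eqref{eq:decay}.
\begin{enumerate}[{\rm(a)}]
\item There is $\beta_0=\beta_0(T,\|v\|_\infty)<\infty$ such that, if $v$ is H\"older continuous with exponent $\sigma$ and $\sigma\beta(\alpha)>\beta_0$, then $T+V_\theta$ has no eigenvalues for any $\theta$.
\item If $v$ is a step function and $\alpha$ has unbounded partial quotients, then $T+V_\theta$ has no eigenvalues for Lebesgue almost every $\theta$.
\end{enumerate}
\end{corollary}

Exponential decay is far on the wrong side of the threshold. For the cosine potential, however, eigenvalues can still be confined to a null set of phases, provided the hopping is not unusually small at the scales of repetition.

\begin{theorem}\label{t:ae}
Suppose $a_n=O(e^{-c|n|})$ for some $c>0$. Let $\alpha$ be irrational, and suppose there are reduced fractions $p_k/q_k$ with $q_k\to\infty$,
\[
\lim_{k\to\infty}|\alpha-p_k/q_k|^{1/q_k}=0,
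\qquad
\liminf_{k\to\infty}|a_{q_k}|^{1/q_k}>0.
\]
Then, for every real $\lambda\ne0$, the operator $H_\theta=T+2\lambda\cos2\pi(\theta+n\alpha)$ has no eigenvalues for Lebesgue almost every $\theta$.
\end{theorem}

\subsection{Waveguides}

Transfer matrices are also unavailable for partial differential operators on $\R\times\Omega$. Let $A\ge0$ be a self-adjoint operator on $L^2(\Omega)$ with compact resolvent and eigenvalues $\lambda_1\le\lambda_2\le\cdots$. We call a real $V\in L^\infty(\R\times\Omega)$ a Gordon potential if there are real numbers $q_k\to\infty$ such that
\[
\lim_{k\to\infty}C^{q_k}\operatorname*{ess\,sup}_{|x|\le Cq_k,\ y\in\Omega}|V(x+q_k,y)-V(x,y)|=0
\quad\text{for every }C\ge1.
\]

\begin{theorem}\label{t:guide}
If $\limsup_{j\to\infty}(\lambda_{j+1}-\lambda_j)=\infty$, then $-\partial_x^2+A+V$ has purely continuous spectrum for every Gordon potential $V$.
\end{theorem}

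The gap condition holds for the Dirichlet or Neumann Laplacian on an interval, so the theorem covers all straight planar strips. It holds for the Laplacian on a sphere. It also holds on a square, since the sums of two squares have density zero.

\subsection{A Gordon Lemma without Transfer Matrices}

Theorems~\ref{t:main} and \ref{t:guide} both follow from one lemma. Let $G$ be $\Z$ or $\R$, and let $\Hil$ be a separable Hilbert space. Let $H_0$ be a self-adjoint operator on $L^2(G;\Hil)$ that commutes with translations. Put $H=H_0+V$, where $V$ is multiplication by a bounded measurable family of self-adjoint operators $V(x)$ on $\Hil$.

Given $g>0$ and $N\in\Z_+$, we say that $E\in\R$ is \emph{of type $(g,N)$} if there are $N$ linear functionals on $D(H)$ and a constant $C_0$ such that
\begin{equation}\label{eq:type}
\|e^{-g|x|}u\|\le C_0\|e^{-g|x|}(H-E)u\|
\end{equation}
for every $u\in D(H)$ on which all $N$ functionals vanish. The number $N$ plays the role of the size of the transfer matrix.

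\begin{theorem}[Gordon Lemma]\label{t:lemma}
Let $E$ be of type $(g,N)$. Suppose there are $q_k\in G$ with $q_k\to\infty$ and
\begin{equation}\label{eq:rep}
\lim_{k\to\infty}e^{Ngq_k}\operatorname*{ess\,sup}_{|x|\le2Nq_k}\|V(x+q_k)-V(x)\|=0.
\end{equation}
Then $E$ is not an eigenvalue of $H$.
\end{theorem}

In place of the Cayley--Hamilton relation, we use a linear relation among $N+1$ translates of an eigenfunction; dimension counting also underlies \cite{GN}. We verify \eqref{eq:type} by moving the momentum into the complex plane, in the manner of Agmon--Nirenberg \cite{AN} and Thomas \cite{Thomas}.

Section~\ref{s:gordon} proves Theorem~\ref{t:lemma} and derives Theorem~\ref{t:main}, Corollary~\ref{c:qp}, and Theorem~\ref{t:guide}. Section~\ref{s:sharp} constructs the examples of Theorem~\ref{t:sharp}, and Section~\ref{s:ae} proves Theorem~\ref{t:ae}.

\section{Proofs of the Gordon Theorems}\label{s:gordon}

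\begin{proof}[Proof of Theorem~\ref{t:lemma}]
Suppose $H\psi=E\psi$ with $\|\psi\|=1$. Fix $r$ such that $\|\psi\|_{L^2(J)}>0$, where $J=[-r,r]\cap G$. Write $q=q_k$, let $\delta$ be the essential supremum in \eqref{eq:rep}, and put $\psi_j=\psi(\cdot+jq)$. Since $H_0$ commutes with translations,
\[
(H-E)\psi_j=\big(V-V(\cdot+jq)\big)\psi_j.
\]
For $0\le j\le N$ and almost every $x$ with $|x|\le(N+1)q$, telescoping gives $\|V(x)-V(x+jq)\|\le N\delta$. For the remaining $x$ we use the weight. Thus
\begin{equation}\label{eq:error}
\|e^{-g|x|}(H-E)\psi_j\|\le N\delta+2\|V\|e^{-(N+1)gq},\qquad 0\le j\le N.
\end{equation}

Some nontrivial combination $u=\sum_{j=0}^Nc_j\psi_j$ is annihilated by the $N$ functionals. Normalize it so that $\max_j|c_j|=1$, and let the maximum be attained at $j=i$. The coefficients and the index $i$ may depend on $k$. By \eqref{eq:type} and \eqref{eq:error},
\[
\|u\|_{L^2(J-iq)}\le e^{g(Nq+r)}\|e^{-g|x|}u\|
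\le C_0(N+1)e^{gr}\big(Ne^{Ngq}\delta+2\|V\|e^{-gq}\big),
\]
and the right side tends to zero as $k\to\infty$. On the other hand, isolating the term $j=i$ gives
\[
\|u\|_{L^2(J-iq)}\ge\|\psi\|_{L^2(J)}-N\|\psi\|_{L^2(\{|x|\ge q-r\})},
\]
and here the right side tends to $\|\psi\|_{L^2(J)}>0$. This is a contradiction.
\end{proof}

For long-range operators, it is enough to find one circle on which the symbol dominates the potential.

\begin{lemma}\label{l:circle}
Let $R>1$ and $E\in\R$, and suppose that $\sum_m|a_m|R^{|m|}<\infty$ and
\[
\min_{|z|=R}|t(z)-E|\ge\|V\|_\infty+\kappa
\]
for some $\kappa>0$. Choose $L\in\Z_+$ so that
\[
\varepsilon_L:=\sum_{|m|>L}|a_m|R^{|m|}\le\kappa/4.
\]
Then $E$ is of type $(\log R,2L+1)$ for $H=T+V$.
\end{lemma}

\begin{proof}
Because $t(1/\bar z)=\overline{t(z)}$, the lower bound on $|t-E|$ also holds on $|z|=1/R$. For $\rho=R^{\pm1}$, the operator $\rho^nT\rho^{-n}$ has symbol $t(\rho z)$, while $V$ commutes with $\rho^n$. Plancherel's theorem therefore gives
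\begin{equation}\label{eq:onesided}
\kappa\|\rho^nv\|\le\|\rho^n(H-E)v\|\quad\text{whenever }v,\ \rho^nv\in\ell^2(\Z).
\end{equation}

As functionals, take $u\mapsto u(n)$ for $|n|\le L$. Suppose they all vanish on $u\in\ell^2(\Z)$. Write $u=u_++u_-$, where $u_\pm$ is supported in $\{\pm n>L\}$, and put $f=(H-E)u$ and $w(n)=R^{-|n|}$. Then
\[
(H-E)u_+=\chi_{\{n\ge0\}}f-\chi_{\{n\ge0\}}Tu_-+\chi_{\{n<0\}}Tu_+.
\]
In each of the last two terms, the output site $n$ and the input site $n'$ lie on opposite sides of the origin, and $|n'|>L$. Hence $m=n-n'$ satisfies $|m|=|n|+|n'|>L$, and $R^{-n}/w(n')\le R^{|m|}$. Applying \eqref{eq:onesided} with $\rho=1/R$, followed by Young's inequality, we get
\[
\kappa\|wu_+\|\le\|wf\|+\varepsilon_L\big(\|wu_+\|+\|wu_-\|\big).
\]
The same bound holds for $\kappa\|wu_-\|$, by the symmetric argument with $\rho=R$. Adding the two yields $\|wu\|\le(4/\kappa)\|wf\|$.
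\end{proof}

The circles are supplied by the following theorem of Heins \cite{Heins}: if $F$ is a nonconstant entire function and
\[
\liminf_{r\to\infty}r^{-1/2}\log\max_{|z|=r}|F(z)|=0,
\]
then $\limsup_{r\to\infty}\min_{|z|=r}|F(z)|=\infty$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The function $F(z)=\sum_{n\ge0}a_nz^n$ is entire and nonconstant. For every $\varepsilon>0$, condition \eqref{eq:decay} gives
\[
|a_n|\le C_\varepsilon\left(\frac{\varepsilon}{n}\right)^{2n}\le C_\varepsilon\frac{(2\varepsilon)^{2n}}{(2n)!},\qquad n\ge1.
\]
Thus $|F(z)|\le|a_0|+C_\varepsilon\cosh(2\varepsilon|z|^{1/2})$, and Heins's theorem applies. Since $t-F$ is bounded on $|z|\ge1$, there is $R>1$ with
\[
\min_{|z|=R}|t(z)|\ge\|T\|+2K+1.
\]
If $\|V\|_\infty\le K$, any eigenvalue satisfies $|E|\le\|T\|+K$. By Lemma~\ref{l:circle} with $\kappa=1$, all such $E$ are of type $(\log R,N)$, where $R$ and $N$ depend only on $T$ and $K$. The result follows from Theorem~\ref{t:lemma} with $C=\max(R^N,2N)$.
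\end{proof}

\begin{remark}
If $a$ merely decays exponentially, the same proof works for small potentials. Indeed, $t$ is nonconstant and holomorphic near the unit circle, so each $E$ is omitted by $t$ on some circle $|z|=R$ with $R>1$ close to $1$. By compactness of $[-\|T\|-1,\|T\|+1]$, there is $\delta(T)>0$ such that $T+V$ has no eigenvalues for any Gordon potential with $\|V\|_\infty<\delta(T)$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{c:qp}]
Let $C=C(T,\|v\|_\infty)$ be as in Theorem~\ref{t:main}. For (a), take $\beta_0=\log C$. Then $C^{q_k}\|q_k\alpha\|^\sigma\to0$ along some sequence $q_k\to\infty$, which gives \eqref{eq:gordon} for every $\theta$.

For (b), choose $q_k\to\infty$ with $q_k\|q_k\alpha\|\to0$, and let $v$ have $d$ jumps. We have $V_\theta(n+q_k)=V_\theta(n)$ unless $\theta+n\alpha$ is within $\|q_k\alpha\|$ of a jump. So the supremum in \eqref{eq:gordon} vanishes outside a set of phases of measure at most $2d(2Cq_k+1)\|q_k\alpha\|$. This tends to zero, so for almost every $\theta$ the supremum vanishes for infinitely many $k$.
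\end{proof}

For waveguides, a wide gap in the spectrum of $A$ takes the place of the circle.

\begin{proof}[Proof of Theorem~\ref{t:guide}]
Fix $E\in\R$. By Theorem~\ref{t:lemma}, it suffices to show that $E$ is of type $(g,N)$ for some $g$ and $N$. Choose $j$ such that $\lambda_j\ge E$ and
\[
d:=\tfrac12(\lambda_{j+1}-\lambda_j)\ge2\|V\|_\infty+2,
\]
and put $g=(\lambda_j+d-E)^{1/2}\ge d^{1/2}$. Let $H_0=-\partial_x^2+A$. After taking the Fourier transform in $x$ and diagonalizing $A$, the operator $e^{\mp gx}(H_0-E)e^{\pm gx}$ becomes multiplication by
\[
\xi^2+(\lambda_l-\lambda_j-d)\mp2ig\xi,\qquad \xi\in\R,\ l\ge1.
\]
Here $|\lambda_l-\lambda_j-d|\ge d$ for all $l$. If $\xi^2\le d/2$, the real part has modulus at least $d/2$. Otherwise, the imaginary part has modulus at least $d$. Since $d/2\ge\|V\|_\infty+1$, we obtain
\begin{equation}\label{eq:carleman}
\|e^{\mp gx}v\|\le\|e^{\mp gx}(H-E)v\|
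\end{equation}
for all $v\in D(H)$ supported in $\{\pm x\ge-1\}$.

Let $u\in D(H)$, $f=(H-E)u$, and $w=e^{-g|x|}$. Write $\|\cdot\|_r$ for the norm of $L^2([-r,r]\times\Omega)$, and set
\[
\mathfrak q_r(u)=\|\partial_xu\|_r^2+\|A^{1/2}u\|_r^2.
\]
Pairing the equation with $\zeta(x)^2u$, for a smooth cutoff $\zeta$, gives the usual energy estimate
\begin{equation}\label{eq:energy}
\mathfrak q_r(u)^{1/2}\le C_1\big(\|u\|_{r+1}+\|f\|_{r+1}\big),\qquad r=1,2.
\end{equation}
Take a smooth partition of unity $\chi_+(x)+\chi_-(x)=1$, with $\chi_\pm$ supported in $\{\pm x\ge-1\}$. Then
\[
(H-E)\chi_\pm u=\chi_\pm f-2\chi_\pm'\partial_xu-\chi_\pm''u.
\]
On the support of $\chi_\pm$, the weights $e^{\mp gx}$ and $w$ are comparable. So \eqref{eq:carleman} and \eqref{eq:energy} give constants $C_2,C_3$, independent of $u$, with
\[
\|wu\|\le C_2\big(\|wf\|+\|u\|_2\big),\qquad
\mathfrak q_2(u)^{1/2}\le C_3\big(\|wu\|+\|wf\|\big).
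\]

The form $\mathfrak q_2$ belongs to $-\partial_x^2+A$ on $[-2,2]\times\Omega$, with Neumann conditions at $x=\pm2$. This operator has compact resolvent. Choose $N\ge1$ so that its $(N+1)$st eigenvalue is at least $(2C_2C_3)^2$, and take as functionals the inner products with its first $N$ eigenfunctions. If they vanish on $u$, then
\[
C_2\|u\|_2\le\frac{\mathfrak q_2(u)^{1/2}}{2C_3}\le\tfrac12\big(\|wu\|+\|wf\|\big).
\]
Hence $\|wu\|\le(2C_2+1)\|wf\|$, as required.
\end{proof}

\section{Sharpness: Eigenvalues from Bethe Equations}\label{s:sharp}

We now prove Theorem~\ref{t:sharp}. The potential is unchanged if $\alpha$ is replaced by $\|\alpha\|$, so assume $0<\alpha<1/2$. Put $\gamma=2\pi\alpha\in(0,\pi)$ and $\omega=e^{i\gamma}$. In terms of $Q(z)=\sum_n\psi(n)z^n$, the equation $(T+2\cos(2\pi n\alpha))\psi=0$ reads
\begin{equation}\label{eq:TQ}
t(z)Q(z)+Q(\omega z)+Q(\bar\omega z)=0.
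\end{equation}
We shall choose $Q$ first and define $t$ by \eqref{eq:TQ}. The task is to place the zeros of $Q$ so that $t$ has no poles.

Equation \eqref{eq:TQ} has the form of Baxter's $TQ$ relation \cite{Baxter}, and the conditions on the zeros are Bethe equations. Finite systems of this kind were related to the almost Mathieu operator by Wiegmann and Zabrodin \cite{WZ}. Our system is a two-sided variant of Voros's exact quantization condition \cite{Voros}. We solve it by using its monotonicity, an idea we take from Avila's analysis of that condition \cite{Avila}.

Since $s<2(1-\alpha)$ and $\alpha<1/2$, we may fix $\rho$ with
\begin{equation}\label{eq:rho}
\frac1{2(1-\alpha)}<\rho<\min(1,1/s).
\end{equation}
Define $\varphi(u)=-\arg(1-\omega e^u)$ for $u\in\R$, with the branch that tends to $0$ as $u\to-\infty$. Then
\[
\varphi'(u)=\frac{e^u\sin\gamma}{1-2e^u\cos\gamma+e^{2u}}>0,
\]
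so $\varphi$ increases from $0$ to $\pi-\gamma$, and $\varphi(u)=O(e^u)$ as $u\to-\infty$. A standard residue calculation gives
\[
\mu:=\int_\R\varphi'(u)e^{-\rho u}\,du=\frac{\pi\sin(\rho(\pi-\gamma))}{\sin(\pi\rho)}.
\]
We have
\[
\sin(\rho(\pi-\gamma))-\sin(\pi\rho)=-2\cos\big(\pi\rho(1-\alpha)\big)\sin(\pi\rho\alpha),
\]
which is positive by \eqref{eq:rho}. Therefore
\begin{equation}\label{eq:mu}
\mu>\pi.
\end{equation}
This is the only place where the lower bound on $\rho$ is used. Substituting $r=e^{\rho(x-u)}$ and integrating by parts, we also find
\begin{equation}\label{eq:integral}
\int_0^\infty\varphi\big(x-\rho^{-1}\log r\big)\,dr=\mu e^{\rho x},\qquad x\in\R.
\end{equation}

\begin{lemma}\label{l:bethe}
There is a strictly increasing sequence $(y_j)_{j\ge1}$, with $y_j\ge\rho^{-1}\log(j+1)$, such that
\begin{equation}\label{eq:bethe}
\sum_{k\ge1}\big[\varphi(y_j-y_k)-\varphi(-y_j-y_k)\big]\in\pi\big(\Z+\tfrac12\big)\quad\text{for every }j\ge1.
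\end{equation}
\end{lemma}

\begin{proof}
Let $b_j$ be the unique element of $\pi(\Z+\frac12)$ that satisfies
\[
\mu(j+1)\le b_j<\mu(j+1)+\pi.
\]
By \eqref{eq:mu}, the $b_j$ are strictly increasing. Put $B=(2\mu+2\pi)/\gamma>1$ and
\[
y_j^-=\rho^{-1}\log(j+1),\qquad y_j^+=\rho^{-1}\log(j+B),\qquad
\mathcal K=\prod_{j\ge1}[y_j^-,y_j^+].
\]
The set $\mathcal K$ is convex, and it is compact in the product topology. For $y\in\mathcal K$, define
\[
\Phi_y(x)=\sum_{k\ge1}\big[\varphi(x-y_k)-\varphi(-x-y_k)\big].
\]
Since $\rho<1$, the series converges uniformly for $y\in\mathcal K$ and $x$ in bounded sets. Thus $\Phi_y(x)$ is jointly continuous, and it is strictly increasing in $x$.

The integrand in \eqref{eq:integral} decreases in $r$. Comparing sums with integrals, we obtain
\begin{equation}\label{eq:sums}
\mu e^{\rho x}-(\pi-\gamma)(B+1)\le\sum_{k\ge1}\varphi(x-y_k)\le\mu e^{\rho x}
\end{equation}
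for all $y\in\mathcal K$ and $x\in\R$. The upper bound gives
\[
\Phi_y(y_j^-)\le\mu(j+1)\le b_j.
\]
It also gives $\sum_k\varphi(-x-y_k)\le\mu$ for $x\ge0$. Together with the lower bound in \eqref{eq:sums}, this yields
\begin{align*}
\Phi_y(y_j^+)&\ge\mu(j+B)-(\pi-\gamma)(B+1)-\mu\\
&\ge\mu j+\gamma B-\pi-\mu=\mu(j+1)+\pi>b_j.
\end{align*}

So there is a unique $y_j'\in[y_j^-,y_j^+]$ with $\Phi_y(y_j')=b_j$. By uniqueness and joint continuity, $y\mapsto y'$ is a continuous map of $\mathcal K$ into itself. The Schauder--Tychonoff theorem provides a fixed point $y$. It satisfies $\Phi_y(y_j)=b_j$ for all $j$, which implies \eqref{eq:bethe}. Since $b_j$ and $\Phi_y$ are strictly increasing, so is $y_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
With $y_j$ as in Lemma~\ref{l:bethe}, let
\[
P(z)=\prod_{j\ge1}(1-e^{-y_j}z),\qquad Q(z)=P(z)P(1/z).
\]
Since $e^{y_j}\ge(j+1)^{1/\rho}$ and $\rho<1$, the function $P$ is entire of order at most $\rho$. The function $Q$ is holomorphic on $\C\setminus\{0\}$, has real Laurent coefficients, and satisfies $Q(1/z)=Q(z)$. Its zeros are the points $e^{\pm y_j}$, and they are simple because $0<y_1<y_2<\cdots$.

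Put $\widetilde Q(z)=Q(\omega z)+Q(\bar\omega z)$. This function also has real Laurent coefficients and is invariant under $z\mapsto1/z$. For real $x$, the product formula shows that $-\Phi_y(x)$ is an argument of $Q(\omega e^x)$. Hence
\[
\widetilde Q(e^x)=2\operatorname{Re}Q(\omega e^x)=2|Q(\omega e^x)|\cos\Phi_y(x).
\]
By \eqref{eq:bethe}, $\widetilde Q$ vanishes at every $e^{y_j}$, and by symmetry it vanishes at every $e^{-y_j}$. Thus
\[
t=-\widetilde Q/Q
\]
is holomorphic on $\C\setminus\{0\}$. Its Laurent coefficients $a_n$ are real and even.

To estimate them, regard $Q$, $\widetilde Q$, and $t$ as entire functions of $z+1/z$. The first two have order at most $\rho$. An entire quotient of two such functions again has order at most $\rho$ \cite[Chapter~I]{Levin}. Fix $\rho'$ with $\rho<\rho'<1/s$. Then $|t(z)|\le C\exp(|z|^{\rho'})$ for $|z|\ge1$. Cauchy's estimate on $|z|=n^{1/\rho'}$ gives
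\[
|a_n|\le Ce^nn^{-n/\rho'}\le C'n^{-sn}\le C'(n!)^{-s},\qquad n\ge1.
\]

The Laurent coefficients $\psi(n)$ of $Q$ form a nonzero element of $\ell^2(\Z)$, and \eqref{eq:TQ} holds by construction. It remains to check that $t$ is not constant. If $t\equiv c$, then $(c+2\cos(2\pi n\alpha))\psi(n)=0$ for all $n$. Since $\alpha$ is irrational, $\psi$ would have finite support. This is impossible, because $Q$ has infinitely many zeros.
\end{proof}

\section{Almost Sure Continuity for Exponentially Decaying Hopping}\label{s:ae}

To prove Theorem~\ref{t:ae}, we show that an eigenvalue forces one Fourier coefficient of the periodic Floquet determinant to be extremely small. That coefficient is a polynomial in the energy which does not depend on $\theta$, so it can be this small only on a thin set.

Put $\tau(x)=t(e^{2\pi ix})$, and fix $h>0$ such that $\tau$ is holomorphic near $\{|\operatorname{Im}x|\le h\}$. Write $p/q=p_k/q_k$, where $q\ge3$, and $\varepsilon=|\alpha-p/q|$. Let $S$ be the cyclic shift on $\C^{\Z/q\Z}$, given by $(SU)_j=U_{j+1}$, and define
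\[
M(x)=\operatorname{diag}\big(\tau(x+jp/q)-E\big)_{j\in\Z/q\Z}+\lambda e^{2\pi i\theta}S+\lambda e^{-2\pi i\theta}S^{-1}.
\]
In the expansion of $\det M(x)$, only the two cycles of length $q$ involve $\theta$, and they do not involve $x$. Therefore
\[
D_k(E)=\int_0^1\det M(x)\,e^{-2\pi iqx}\,dx
\]
is a polynomial in $E$ that is independent of $\theta$. The two leading terms of $\det M(x)$ in $E$ are $(-E)^q+(-E)^{q-1}\sum_j\tau(x+jp/q)$. Consequently,
\begin{equation}\label{eq:leading}
D_k(E)=qa_q(-E)^{q-1}+\text{terms of lower degree}.
\end{equation}

\begin{lemma}\label{l:small}
If $E$ is an eigenvalue of $H_\theta$ for some $\theta$, then $|D_k(E)|^{1/q_k}\to0$.
\end{lemma}

\begin{proof}
Let $\psi$ be a normalized eigenfunction. Below, constants may depend on $\psi$ but not on $k$. Put
\[
\chi(n)=\max(0,1-\sqrt\varepsilon\,|n|),\qquad u=\chi\psi,\qquad f=(H'-E)u,
\]
where $H'$ is $H_\theta$ with $\alpha$ replaced by $p/q$. We have
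\[
\|[T,\chi]\|\le\sqrt\varepsilon\sum_m|ma_m|,\qquad\|(H'-H_\theta)\chi\|\le4\pi|\lambda|\sqrt\varepsilon,
\]
so $\|f\|\le C\sqrt\varepsilon$.

Let $\hat u(x)=\sum_nu(n)e^{2\pi inx}$. The matrix $M(x)$ maps the vector $(\hat u(x+jp/q))_j$ to $(\hat f(x+jp/q))_j$. Its adjugate has norm at most $\|M(x)\|^{q-1}\le C^q$. Hence
\begin{equation}\label{eq:det}
\|\hat u\det M\|_{L^2(\T)}\le C^q\sqrt\varepsilon.
\end{equation}
As $k\to\infty$, $\hat u\to\hat\psi\ne0$ in $L^2(\T)$. So there is $\eta>0$ such that $|\hat u|>\eta$ on a set of measure at least $2\eta$ for all large $k$. By \eqref{eq:det} and Chebyshev's inequality, after increasing $C$ we have $|\det M|\le C^q\sqrt\varepsilon$ on a set $X_k\subseteq\T$ of measure at least $\eta$. We may also assume that $|\det M|\le C^q$ throughout the annulus $\{0\le\operatorname{Im}x\le h\}/\Z$.

Seen from any point of the line $\operatorname{Im}x=h/2$, the harmonic measure of $X_k$ in this annulus is at least $c_h\eta$, where $c_h>0$ depends only on $h$. Subharmonicity of $\log|\det M|$ gives $|\det M|\le C^q\varepsilon^{c_h\eta/2}$ on that line. Moving the integral that defines $D_k$ there, we find
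\[
|D_k(E)|\le e^{\pi hq}C^q\varepsilon^{c_h\eta/2}.
\]
The lemma follows, since $\varepsilon^{1/q}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ae}]
For large $k$ we have $a_{q_k}\neq0$. Let $z_{k,1},\dots,z_{k,q_k-1}$ be the zeros of $D_k$, and put
\[
U_k(E)=\frac1{q_k}\sum_j\log^-|E-z_{k,j}|,\qquad\log^-r=\max(0,-\log r).
\]
By \eqref{eq:leading}, $|D_k(E)|^{1/q_k}\ge|a_{q_k}|^{1/q_k}e^{-U_k(E)}$. Lemma~\ref{l:small} and the hypothesis on $a_{q_k}$ now show that all eigenvalues of all $H_\theta$ lie in the Borel set
\[
Z=\{E\in\R:U_k(E)\to\infty\}.
\]

Let $\nu$ be the density of states measure, that is, the average over $\theta$ of the spectral measure of $H_\theta$ and $\delta_0$. By Aubry duality, $\nu$ is also the density of states measure of the Schr\"odinger operators
\[
u(n)\mapsto\lambda\big(u(n+1)+u(n-1)\big)+\tau(x+n\alpha)u(n).
\]
(Both families represent the same element of the rotation algebra, so the two measures have the same moments.) The Thouless formula and the nonnegativity of the Lyapunov exponent \cite{CS} give
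\[
\int\log|E-z|\,d\nu(E)\ge\log|\lambda|,\qquad z\in\C.
\]
Since $\nu$ has compact support, it follows that $\sup_z\int\log^-|E-z|\,d\nu(E)<\infty$. Hence $\sup_k\int U_k\,d\nu<\infty$, and Fatou's lemma yields $\nu(Z)=0$.

By covariance, for almost every $\theta$ the spectral measures of $H_\theta$ and $\delta_n$ vanish on $Z$ for all $n\in\Z$. For these $\theta$, the spectral projection $\chi_Z(H_\theta)$ is zero, and so $H_\theta$ has no eigenvalues.
\end{proof}

\end{document}
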